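\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

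\begin{document}

\title{\bf Complete asymptotic expansions and their divergence
in colliding leaky quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Schr\"odinger operators with complex delta interactions on parallel
hypersurfaces that collapse onto a single one. We expand the resolvent in norm
with a sharp remainder, and every discrete eigenvalue, semisimple or not, to all
orders in the distance. For a simple eigenvalue and analytic hypersurfaces, the
series is Borel summable and its $n$th coefficient is at most $(Cn/\log n)^n$.
We show that this bound is optimal and that the series diverges for the ground
state of a generic analytic sphere.
\end{abstract}

\section{Introduction}

A thin semiconductor layer attracts a quantum particle without confining it
completely. The leaky structures of Exner and Ichinose~\cite{EI} describe this
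situation by a delta interaction supported on a hypersurface. When several
layers lie close together, tunnelling makes them act almost as one, and it is
natural to ask how accurate this picture is.

Kondej and Krej\v{c}i\v{r}\'{\i}k~\cite{KK} treated two parallel hypersurfaces
at distance~$2\eps$, with complex couplings. They proved norm-resolvent
convergence at the rate $O(\eps)$. They also found the first correction to the
eigenvalues, with remainder $O(\eps^2)$ for simple eigenvalues and $o(\eps)$ for
semisimple ones. For regular potentials squeezed onto a hypersurface, Behrndt,
Exner, Holzmann and Lotoreichik~\cite{BEHL} obtained the rate
$O(\eps|\log\eps|)$, under much weaker hypotheses on the hypersurface and the
potential than ours. Golovaty~\cite{Gol} found the limits of eigenvalues for more
singular potentials in the plane. Concentric spheres can be solved explicitly
\cite{Sha,Kam}. Higher-order expansions are familiar from other thin-layer
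problems (see, \emph{e.g.}, \cite{ST,CCH,Bau}), but we know of no result on the
growth of their coefficients.

The aim of this paper is to continue the asymptotics of~\cite{KK} to all orders
and for all discrete eigenvalues, and then to decide whether the resulting
series converge.

We now describe the model. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded smooth
open set with boundary~$\Sigma$ and outer unit normal~$n$, and put
$\Sigma_t:=\{q+t\,n(q):q\in\Sigma\}$. Given a complex Borel measure~$\nu$ on
$[-1,1]$ with total mass $\alpha:=\nu([-1,1])$, we consider in $L^2(\R^d)$ the
operators
\begin{equation}\label{H}
 H_\eps:=-\Delta+\int\delta_{\Sigma_{\eps\tau}}\,\D\nu(\tau),
 \qquad H_0=-\Delta+\alpha\,\delta_\Sigma .
\end{equation}
The model of~\cite{KK} is $\nu=\alpha_+\delta_1+\alpha_-\delta_{-1}$. Absolutely
continuous measures give squeezed potentials. We write
$R_\eps(z):=(H_\eps-z)^{-1}$, and $\langle u,v\rangle:=\int_{\R^d}uv$ without
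complex conjugation. The first corrections are governed by the form
\begin{equation}\label{s}
 \fs(u,v):=\int_\Sigma\Big[m_1\big(\{\partial_nu\}v+u\{\partial_nv\}
 -(d-1)K_1uv\big)+m_2\,uv\Big]
\end{equation}
on the domain $\Dom(H_0)$. Here $\{\cdot\}$ is the mean of the two one-sided
traces, $K_1$ is the first mean curvature (negative on spheres), and
\[
 m_1:=\int\tau\,\D\nu(\tau),\qquad
 m_2:=\frac12\iint|\tau-\sigma|\,\D\nu(\tau)\,\D\nu(\sigma).
\]
For two layers, $m_1=\alpha_+-\alpha_-$ and $m_2=2\alpha_+\alpha_-$, and the
interface condition turns~\eqref{s} into the expression found in~\cite{KK}.

Our first result concerns the resolvent.

\begin{theorem}\label{T.res}
Let $Z\subset\rho(H_0)$ be compact. Then $Z\subset\rho(H_\eps)$ for small
$\eps>0$, and the following expansions hold uniformly in $z\in Z$.
\begin{itemize}
\item[\rm(i)] Define $R^{(1)}(z)$ by
$\langle G,R^{(1)}(z)F\rangle:=-\fs(R_0(z)G,R_0(z)F)$. Then
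\begin{equation}\label{res}
 \big\|R_\eps(z)-R_0(z)-\eps R^{(1)}(z)\big\|_{L^2\to L^2}=O(\eps^{3/2}).
\end{equation}
Unless $\nu=\alpha\delta_0$, the left hand side is at least $c(z)\,\eps^{3/2}$
for small~$\eps$, with $c(z)>0$.
\item[\rm(ii)] If $\Theta\subset\R^d$ is closed and disjoint from~$\Sigma$, then
$1_\Theta R_\eps(z)1_\Theta$ has a complete asymptotic expansion in integer
powers of~$\eps$ in the operator norm.
\end{itemize}
\end{theorem}

Next we turn to the eigenvalues, with no assumption on their Jordan structure.

\begin{theorem}\label{T.ev}
Let $\lambda_0$ be a discrete eigenvalue of~$H_0$ of algebraic multiplicity~$k$.
Let $\psi_1,\dots,\psi_k$ be a basis of its root subspace with
$\langle\psi_i,\psi_j\rangle=\delta_{ij}$, chosen real if $\nu$ is real. For
small $\eps>0$, the eigenvalues of~$H_\eps$ in a fixed small disc
around~$\lambda_0$ coincide, with algebraic multiplicities, with those of a
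$k\times k$ matrix
\begin{equation}\label{M}
 M(\eps)\sim\sum_{n\ge0}M_n\eps^n,\qquad
 M_0=\big(\langle\psi_i,H_0\psi_j\rangle\big),\quad
 M_1=\big(\fs(\psi_i,\psi_j)\big).
\end{equation}
They can be labelled so that the $j$th one has a complete asymptotic expansion
in powers of $\eps^{1/k_j}$, for some integer $1\le k_j\le k$. If $\nu$ is real,
then only integer powers occur.
\end{theorem}

A simple eigenvalue therefore satisfies
$\lambda(\eps)\sim\sum\lambda_n\eps^n$, with $\lambda_1=\fs(\psi_1,\psi_1)$. In
the semisimple case, $M_0=\lambda_0I$ and \eqref{M} contains the first-order
result of~\cite{KK}. If the root subspace is spanned by one Jordan chain
$e_1,\dots,e_k$ starting with the eigenfunction~$e_1$, put
$c:=\fs(e_1,e_1)/\langle e_1,e_k\rangle$. When $c\ne0$, the matrix~\eqref{M}
gives the $k$ eigenvalues $\lambda_0+(c\,\eps)^{1/k}+O(\eps^{2/k})$.

For analytic hypersurfaces we can estimate all the terms at once and recover the
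eigenvalues from the series.

\begin{theorem}\label{T.an}
In Theorem~\ref{T.ev}, let $\Sigma$ be real-analytic. There are $\Lambda,C>0$
such that $M$ extends holomorphically to the disc
$\cD:=\{\eps\in\C:\Re\eps^{-1}>\Lambda\}$ and
\begin{equation}\label{gev}
 \Big\|M(\eps)-\sum_{n<N}M_n\eps^n\Big\|
 \le\Big(\frac{CN|\eps|}{\log N}\Big)^N,
 \qquad \eps\in\cD,\ N\ge2 .
\end{equation}
In particular, $\|M_n\|\le(Cn/\log n)^n$ for $n\ge2$, the Borel transform
$\widehat M(t):=\sum M_nt^n/n!$ is entire, and
$M(\eps)=\int_0^\infty e^{-t}\widehat M(\eps t)\,\D t$ for small $\eps>0$.
\end{theorem}

One might hope that the series actually converges. It does for a single layer,
because a change of variables then turns~\eqref{H} into a holomorphic family. It
also does for the ground state of concentric spheres (see the Appendix). Our
last theorem shows that convergence is exceptional as soon as there are two
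layers.

Fix a bounded open neighbourhood of~$\Sph$ in~$\C^d$ that is invariant under
conjugation. Let $\cB_\C$ be the Banach space of restrictions to~$\Sph$ of
bounded holomorphic $\C^d$-valued maps on this neighbourhood, with the quotient
norm. Let $\cB$ consist of its $\R^d$-valued elements. For $\alpha<0$, let
$\cO\subset\cB$ be the open set of embeddings~$X$ that are $C^1$-isotopic to the
identity and for which $H_0$ with $\Sigma=X(\Sph)$ has a negative eigenvalue.
The lowest eigenvalue is simple by the usual positivity argument, and we denote
the coefficients of its expansion by $\lambda_n(X)$.

\begin{theorem}\label{T.div}
Let $d\ge2$ and $\nu=\sum_{j=1}^p\alpha_j\delta_{\tau_j}$, where $p\ge2$,
$\tau_1<\dots<\tau_p$, $\alpha_j\in\C\setminus\{0\}$, and the sum~$\alpha$ is
real and negative.
\begin{itemize}
\item[\rm(i)] For every sequence $0<b_n\to0$, the set of $X\in\cO$ with
$|\lambda_n(X)|^{1/n}=O(b_n\,n/\log n)$ is meagre. In particular,
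$\sum\lambda_n(X)\eps^n$ has zero radius of convergence for all~$X$ in a dense
residual subset of~$\cO$.
\item[\rm(ii)] Arbitrarily close to any round sphere $\omega\mapsto R\omega$
in~$\cO$, there are $X\in\cO$ with
\[
 0<\limsup_{n\to\infty}\frac{\log n}{n}\,|\lambda_n(X)|^{1/n}<\infty .
\]
\end{itemize}
\end{theorem}

Thus the order of growth in Theorem~\ref{T.an} cannot be lowered, already in the
self-adjoint two-layer model. We do not know whether the round spheres are the
only elements of~$\cO$ for which the series converges.

The logarithm has a simple origin. Tunnelling of a tangential mode of
frequency~$\ell$ from one layer to another and back has an amplitude of order
$\ell^{-2}e^{-c\eps\ell}$. Continued to negative~$\eps$, it becomes resonant at
$|\eps|\approx\ell^{-1}\log\ell$. The same growth of coefficients is known in
the theory of difference equations as level~$1^+$ (see~\cite{Imm}).

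Three of our tools are borrowed. Analyticity along~$\Sigma$ is obtained by the
parameter trick of \cite{Ang,EPS}, and the Cauchy problem across the layers is
solved by Ovsyannikov's method~\cite{Ovs}. The passage from one example to
generic behaviour by potential theory follows an idea used by
P\'erez-Marco~\cite{PM} for normal forms and by Christiansen~\cite{Chr} for
resonances.

The paper has the following structure. Section~\ref{S.pre} collects geometric
and analytic facts. The two parts of Theorem~\ref{T.res} are proved in
Sections~\ref{S.res} and~\ref{S.all}. Theorems~\ref{T.ev}, \ref{T.an}
and~\ref{T.div} are proved in Sections~\ref{S.ev}, \ref{S.an} and~\ref{S.div},
respectively. The last proof rests on an explicit computation near a sphere,
which is carried out in the Appendix.

\section{Preliminaries}\label{S.pre}

For small $a>0$, the map $\cL(q,t):=q+t\,n(q)$ is a diffeomorphism on
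$\Sigma\times[-a,a]$. We use $(q,t)$ as coordinates in the collar
$\cL(\Sigma\times(-a,a))$ and write $u(t):=u(\cdot,t)$. Since $a$ may be
decreased, it suffices to prove Theorem~\ref{T.res}(ii) when $\Theta$ is the
complement of the collar, and $\Theta$ has this meaning from now on. We put
$\Omega^-:=\Omega$ and $\Omega^+:=\R^d\setminus\overline\Omega$.

In the collar, the Euclidean metric is $\D t^2+g_t$, where $g_t$ is a quadratic
polynomial in~$t$. The surface element of~$\Sigma_t$ is $f(q,t)\,\D\Sigma$,
where $f$ is a polynomial in~$t$ with $f(0)=1$. Hence
\[
 \Delta=\partial_t^2+\beta_t\,\partial_t+\Delta_t,\qquad
 \beta_t:=\partial_tf/f,\qquad \beta_0=-(d-1)K_1,
\]
where $\Delta_t$ is the Laplace--Beltrami operator of~$g_t$. All these objects
extend holomorphically to small complex~$t$.

All our forms are bilinear. For $u\in H^1(\R^d)$, $|t|\le a$ and any $\delta>0$,
\begin{equation}\label{trace}
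 \|u(t)\|_{L^2(\Sigma)}\le\delta\|\nabla u\|+C_\delta\|u\|,\qquad
 \|u(t)-u(0)\|_{L^2(\Sigma)}\le C|t|^{1/2}\|u\|_{H^1}.
\end{equation}
We define $H_\eps$ as the m-sectorial operator associated with
$(u,v)\mapsto h_\eps(\bar u,v)$, where
\[
 h_\eps(u,v):=\int_{\R^d}\nabla u\cdot\nabla v
 +\int\D\nu(\tau)\int_\Sigma(uvf)(\eps\tau),\qquad u,v\in H^1(\R^d).
\]
It is symmetric with respect to $\langle\cdot,\cdot\rangle$. We recall
from~\cite{KK} that the essential spectrum of~$H_0$ is $[0,\infty)$, and that
$\Dom(H_0)$ consists of the functions $u\in H^1(\R^d)\cap H^2(\R^d\setminus\Sigma)$
with $[\partial_nu]=\alpha u$. Here $[\cdot]$ is the outer trace minus the inner
one.

Throughout, $z$ ranges over a compact set $Z\subset\rho(H_0)$, and constants are
independent of~$z$ and~$\eps$. The form $h_0-z$ defines an isomorphism
$H^1(\R^d)\to H^{-1}(\R^d)$. By~\eqref{trace}, the difference
$e_\eps:=h_\eps-h_0$ satisfies
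\begin{equation}\label{e}
 |e_\eps(u,v)|\le C\eps^{1/2}\|u\|_{H^1}\|v\|_{H^1}.
\end{equation}
A Neumann series then shows that, for small $\eps>0$, $Z\subset\rho(H_\eps)$ and
\begin{equation}\label{unif}
 \|R_\eps(z)\|_{H^{-1}\to H^1}\le C .
\end{equation}

Finally, let $\cE:=H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma)$ and
$\cN:=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Denote by
$Y^\pm(u):=(u^\pm,\partial_nu^\pm)$ the Cauchy data of~$u$ on~$\Sigma$, taken
from~$\Omega^\pm$. For $F\in L^2(\R^d)$ and $J=(J_1,J_2)\in\cE$, consider the
transmission problem
\begin{equation}\label{tp}
 (-\Delta-z)u=F\ \text{ in }\R^d\setminus\Sigma,\qquad
 Y^+(u)-(I+\alpha\cN)Y^-(u)=J .
\end{equation}
Its weak form asks for $u\in H^1(\R^d\setminus\Sigma)$ such that $[u]=J_1$ and
\begin{equation}\label{weak}
 \int_{\R^d\setminus\Sigma}(\nabla u\cdot\nabla v-zuv)
 +\int_\Sigma(\alpha u^-+J_2)\,v=\langle F,v\rangle,\qquad v\in H^1(\R^d).
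\end{equation}
Subtracting a lifting of~$J_1$ and inverting $h_0-z$, we see that there is a
unique solution, which depends continuously on $(F,J)$. For $F=0$ we write
$Y^-(u)=:\cK J$, so that $\cK$ is bounded on~$\cE$. If $F\in L^2(\Theta)$ and $J$
is smooth, then $u$ is smooth up to~$\Sigma$ from both sides, with the usual
estimates \cite[Thm.~4.20]{McL}.

\section{The norm-resolvent expansion}\label{S.res}

\begin{proof}[Proof of Theorem~\ref{T.res}(i)]
Let $F$ and~$G$ be bounded in $L^2(\R^d)$. Put $u:=R_0(z)F$, $v:=R_0(z)G$ and
$u_\eps:=R_\eps(z)F$. The $H^2$-regularity of~$u$ on each side of~$\Sigma$ and
the interface condition give $u(0)=O(1)$ in $H^1(\Sigma)$ and
\begin{equation}\label{taylor}
 u(t)=u(0)+t\{\partial_nu\}+\tfrac\alpha2|t|\,u(0)+O(|t|^{3/2})
 \quad\text{in }L^2(\Sigma).
\end{equation}
The same holds for~$v$. Introduce the profile
\[
 \xi(\tau):=\frac12\int\big(|\tau-\sigma|-|\tau|\big)\,\D\nu(\sigma).
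\]
It is Lipschitz, constant for $\tau\ge1$ and for $\tau\le-1$, and satisfies
$\xi''=\nu-\alpha\delta_0$. With $\chi\in C_0^\infty((-a,a))$ equal to~$1$
near~$0$, define the corrector $c_\eps(q,t):=\eps\,\chi(t)\,\xi(t/\eps)\,u(q,0)$.

Let $\varphi\in H^1(\R^d)$. Up to errors $O(\eps)\|\varphi\|_{H^1}$,
\eqref{trace} and~\eqref{taylor} give
\begin{align*}
 e_\eps(u,\varphi)&\approx\int\D\nu(\tau)\int_\Sigma
 u(0)\big(\varphi(\eps\tau)-\varphi(0)\big),\\
 (h_\eps-z)(c_\eps,\varphi)&\approx\int_\Sigma u(0)\int_{-\eps}^{\eps}
 \xi'(t/\eps)\,\partial_t\varphi\,\D t .
\end{align*}
After an integration by parts, the right hand sides are opposite. Since
$(h_\eps-z)(u_\eps-u,\varphi)=-e_\eps(u,\varphi)$, the bound~\eqref{unif} yields
\begin{equation}\label{rem}
 r_\eps:=u_\eps-u-c_\eps=O(\eps)\quad\text{in }H^1(\R^d).
\end{equation}
Now $\langle G,u_\eps-u\rangle=-e_\eps(u+c_\eps+r_\eps,v)$. We have
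$e_\eps(r_\eps,v)=O(\eps^{3/2})$ by~\eqref{e}. With $m:=\int|\tau|\,\D\nu$,
\eqref{taylor} gives
\begin{align*}
 e_\eps(u,v)&=\eps\int_\Sigma\Big[m_1\big(\{\partial_nu\}v+u\{\partial_nv\}
 +\beta_0uv\big)+\alpha m\,uv\Big]+O(\eps^{3/2}),\\
 e_\eps(c_\eps,v)&=\eps\int(\xi-\xi(0))\,\D\nu\int_\Sigma uv+O(\eps^2)
 =\eps\,(m_2-\alpha m)\int_\Sigma uv+O(\eps^2).
\end{align*}
The terms with~$m$ cancel, and~\eqref{res} follows.

For the lower bound, Green's formula shows that $w:=R^{(1)}(z)F$ is the solution
of~\eqref{tp} with zero right hand side and with the jumps
\[
 [w]=-m_1u,\qquad
 [\partial_nw]-\alpha\{w\}=m_1\{\partial_nu\}+(m_2+m_1\beta_0)u .
\]
In particular, $w\in H^1(\R^d\setminus\Sigma)$. Choose $F$ with $u(0)\ne0$. If
$\nu\ne\alpha\delta_0$, then $\xi$ is non-constant on one of the two half-lines.
So there is $\vartheta\in C_0^\infty(\R\setminus\{0\})$ with
$\int\vartheta'\xi=1$. The functions
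\[
 G_\eps(q,t):=\eps^{-1/2}\,\vartheta'(t/\eps)\,\overline{u(q,0)}/f(q,t)
\]
are bounded in $L^2(\R^d)$. Integrating by parts in~$t$, we get
$|\langle G_\eps,\varphi\rangle|\le C\eps\|\varphi\|_{H^1(\R^d\setminus\Sigma)}$.
Therefore, by~\eqref{rem},
\[
 \langle G_\eps,u_\eps-u-\eps w\rangle=\langle G_\eps,c_\eps\rangle+O(\eps^2)
 =\eps^{3/2}\|u(0)\|^2_{L^2(\Sigma)}+O(\eps^2).\qedhere
\]
\end{proof}

\begin{remark}
The traces $u(0)$ and $\{\partial_nu\}$ of $u\in\Dom(H_0)$ can be arbitrary
smooth functions, so $R^{(1)}(z)=0$ only if $m_1=m_2=0$. In the model
of~\cite{KK}, the quotient $\|R_\eps(z)-R_0(z)\|/\eps$ thus has a non-zero limit
unless both couplings vanish.
\end{remark}

\section{Expansion to all orders}\label{S.all}

\subsection{The transfer matrix}
In the collar, the equation $(-\Delta-z)u=0$ is equivalent to
$\partial_tY=\cA(t)Y$ for $Y=(u,\partial_tu)$, where
\begin{equation}\label{A}
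 \cA(t):=\begin{pmatrix}0&1\\-\Delta_t-z&-\beta_t\end{pmatrix},\qquad
 [\cN,\cA(t)]=\begin{pmatrix}-1&0\\ \beta_t&1\end{pmatrix}.
\end{equation}
The commutator contains no derivatives, which will be essential in
Section~\ref{S.an}.

Let $T(t,t')$ solve $\partial_tT=\cA(t)T$ with $T(t',t')=I$. For the moment it
is a formal power series in $(t,t')$ whose coefficients are matrices of
differential operators on~$\Sigma$. For $\tau\in[-1,1]$, put
\begin{equation}\label{W}
 W(\eps,\tau):=\sum_{m\ge0}\ \int\limits_{\sigma_1<\dots<\sigma_m\le\tau}
 T(\eps\tau,\eps\sigma_m)\,\cN\,T(\eps\sigma_m,\eps\sigma_{m-1})\cdots
 \cN\,T(\eps\sigma_1,0)\,\D\nu^{\otimes m},
\end{equation}
where the term $m=0$ is $T(\eps\tau,0)$. Since $\cN^2=0$, the $m$th term is
$O(\eps^{m-1})$, so $W$ is a well-defined formal series in~$\eps$. For the same
reason, coinciding~$\sigma_i$ would contribute nothing. Variation of constants
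gives
\begin{equation}\label{volt}
 W(\eps,\tau)=T(-\eps,0)+\eps\int_{-1}^\tau\cA(\eps\sigma)W(\eps,\sigma)\,\D\sigma
 +\int_{[-1,\tau]}\cN W(\eps,\sigma)\,\D\nu(\sigma).
\end{equation}
This is the equation $(H_\eps-z)u=0$ in the region occupied by the layers. We
define the \emph{transfer matrix} by
\[
 \cT(\eps):=T(0,\eps)\,W(\eps,1)=\sum_{j\ge0}\eps^j\cT_j,\qquad
 \cT_0=I+\alpha\cN .
\]

Given $F\in L^2(\Theta)$, let $u_0:=R_0(z)F$ and $Y_n^\pm:=Y^\pm(u_n)$. For
$n\ge1$, let $u_n$ solve~\eqref{tp} with zero right hand side and with~$J$ equal
to
\begin{equation}\label{rec}
 J^{(n)}:=\sum_{j=1}^n\cT_jY^-_{n-j},\qquad\text{so that}\quad
 Y_n^-=\cK J^{(n)}.
\end{equation}
The data $Y_n^\pm$ are smooth, and each of their Sobolev norms is $O(\|F\|)$.
The formal series $Y^\pm(\eps):=\sum\eps^nY_n^\pm$ satisfy
$Y^+(\eps)=\cT(\eps)Y^-(\eps)$. We write $u^{[N]}:=\sum_{n<N}\eps^nu_n$.

\subsection{Unfolding the layers}
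We now pass to a setting in which $\eps$ may be complex. Fix a real function
$\chi\in C_0^\infty((-a,a))$ equal to~$1$ near~$0$. For small $\eps>0$, consider
the maps $(q,t)\mapsto(q,t\pm\eps\chi(t))$ on~$\Omega^\pm$, extended by the
identity on~$\Theta$, and the map $(q,\tau)\mapsto(q,\eps\tau)$ on
$\Sigma\times(-1,1)$. They identify $H^1(\R^d)$ with the fixed space
\begin{multline*}
 \cV:=\big\{u=(u^-,u^0,u^+)\in H^1(\Omega^-)\oplus H^1(\Sigma\times(-1,1))
 \oplus H^1(\Omega^+):\\ u^0(\pm1)=u^\pm|_\Sigma\big\}.
\end{multline*}
The form $h_\eps-z$ becomes $Q_\eps=Q_\eps^-+Q_\eps^0+Q_\eps^+$, where
\begin{multline*}
 Q^0_\eps(u,v):=\int_{-1}^1\!\int_\Sigma
 \big(\eps^{-1}\partial_\tau u\,\partial_\tau v
 +\eps\,g_{\eps\tau}^{-1}(\D_qu,\D_qv)-\eps z\,uv\big)f(\eps\tau)\,\D\tau\\
 +\int\D\nu(\tau)\int_\Sigma u(\tau)v(\tau)f(\eps\tau).
\end{multline*}
The forms $Q_\eps^\pm$ have bounded coefficients, which are holomorphic in~$\eps$
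near~$0$. They equal $\int_{\Omega^\pm}(\nabla u\cdot\nabla v-zuv)$ at $\eps=0$,
and their coefficients on~$\Theta$ do not depend on~$\eps$. Thus
$Q_\eps:\cV\to\cV'$ is holomorphic for small complex $\eps\ne0$. We use the norm
\[
 \|u\|_\eps^2:=\|u^-\|_{H^1}^2+\|u^+\|_{H^1}^2+\|\partial_\tau u^0\|_{L^2}^2
 +|\eps|^2\|\nabla_qu^0\|_{L^2}^2 .
\]
It controls $\sup_\tau\|u^0(\tau)\|_{L^2(\Sigma)}$. For real $\eps>0$ it is at
most $C$ times the $H^1(\R^d)$-norm of the corresponding function.

\begin{lemma}\label{L.glue}
Let $\eps\ne0$ be a small complex number and $F\in L^2(\Theta)$. Let
$\tilde u^\pm\in H^1(\Omega^\pm)$ and $C^\pm\in C^\infty(\Sigma)^2$ satisfy
$\tilde u^\pm|_\Sigma=C_1^\pm$ and
\begin{equation}\label{green}
 Q_\eps^\pm(\tilde u^\pm,v)=\int_{\Omega^\pm}Fv\mp\int_\Sigma C_2^\pm v\,f(\pm\eps),
 \qquad v\in H^1(\Omega^\pm).
\end{equation}
Let $w:[-1,1]\to C^\infty(\Sigma)^2$ be a bounded Borel map with
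\[
 w(\tau)=C^-+\eps\int_{-1}^\tau\cA(\eps\sigma)w\,\D\sigma
 +\int_{[-1,\tau]}\cN w\,\D\nu+E(\tau),
\]
where $E$ is Lipschitz. Suppose that $E$, $E'$ and $w(1)-C^+$ are bounded
by~$\eta$ in $H^1(\Sigma)^2$. Then $\tilde u^\pm$ are the outer components of
some $\tilde u\in\cV$ with
\[
 |Q_\eps(\tilde u,v)-\langle F,v\rangle|\le C\eta\,|\eps|^{-1}\|v\|_\eps,
 \qquad v\in\cV .
\]
\end{lemma}

\begin{proof}
We have $\partial_\tau w_1=\eps w_2+E_1'$. As measures on $[-1,1]$, with the
initial value $C_2^-+E_2(-1)$,
\[
 \D w_2=\eps\big((-\Delta_{\eps\tau}-z)w_1-\beta_{\eps\tau}w_2\big)\D\tau
 +w_1\,\D\nu+E_2'\,\D\tau .
\]
Integration by parts in $\tau$ and~$q$ therefore gives
\[
 Q^0_\eps(w_1,v)=\int_\Sigma C_2^+v^0(1)f(\eps)-\int_\Sigma C_2^-v^0(-1)f(-\eps)
 +O(\eta/|\eps|)\|v\|_\eps .
\]
The two integrals cancel those in~\eqref{green}. To obtain $\tilde u^0$, add
to~$w_1$ the function affine in~$\tau$ that corrects its end values
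to~$C_1^\pm$. This function is $O(\eta)$ in~$H^1$, so it contributes
$O(\eta/|\eps|)\|v\|_\eps$ to~$Q_\eps^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.res}(ii)]
Let $\eps>0$ and $N\ge1$. Let $\tilde u^\pm$ be the pull-backs of~$u^{[N]}$ from
the two regions outside the layers, and let $C^\pm$ be the Cauchy data
of~$u^{[N]}$ on~$\Sigma_{\pm\eps}$. Then \eqref{green} is Green's formula. By
Taylor's theorem, $C^\pm$ agrees with $T(\pm\eps,0)Y^\pm(\eps)$ up to
$O(\eps^N)\|F\|$ in every Sobolev norm.

Take for $w$ the series $W(\eps,\tau)Y^-(\eps)$ truncated at order $N-1$. By
\eqref{volt} and the identity $Y^+(\eps)=\cT(\eps)Y^-(\eps)$,
Lemma~\ref{L.glue} applies with $\eta=C_N\eps^N\|F\|$. Then \eqref{unif} gives
\[
 \|R_\eps(z)F-u^{[N]}\|_{L^2(\Theta)}\le C_N\eps^{N-1}\|F\|.
\]
Since $N$ is arbitrary, this is the required expansion.
\end{proof}

\begin{remark}\label{R.unif}
The constants in this proof involve only the bound~\eqref{unif} and finitely
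many derivatives of~$\Sigma$. They are therefore uniform along a smooth
one-parameter deformation of~$\Sigma$, for small values of the parameter.
\end{remark}

\section{Eigenvalue asymptotics}\label{S.ev}

\begin{proof}[Proof of Theorem~\ref{T.ev}]
Let $Z$ be a small circle around~$\lambda_0$, and let
$P_\eps:=\frac{i}{2\pi}\oint_ZR_\eps(z)\,\D z$. This projection is symmetric for
$\langle\cdot,\cdot\rangle$. The pairing is therefore non-degenerate on the
range of~$P_0$, so that a basis $\psi_1,\dots,\psi_k$ as in the statement
exists. If $a$ is small, the restrictions of the~$\psi_i$ to~$\Theta$ are
linearly independent. Choose $\varphi_j\in L^2(\Theta)$ with
$\langle\psi_i,\varphi_j\rangle=\delta_{ij}$, real if $\nu$ is real. Then
$P_0\varphi_j=\psi_j$. For $l=0,1$, define the symmetric matrices
\begin{equation}\label{Gamma}
 \Gamma_l(\eps):=\frac{i}{2\pi}\oint_Zz^l\,
 \big(\langle\varphi_i,R_\eps(z)\varphi_j\rangle\big)\,\D z
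 =\big(\langle P_\eps\varphi_i,H_\eps^lP_\eps\varphi_j\rangle\big).
\end{equation}
For small~$\eps$, $P_\eps$ has rank~$k$ and $\Gamma_0(\eps)$ is close to~$I$.
Hence the vectors $P_\eps\varphi_j$ form a basis of the range of~$P_\eps$, and
$\Gamma_0^{-1}\Gamma_1$ is the matrix of~$H_\eps$ in this basis. By
Theorem~\ref{T.res}(ii), both $\Gamma_l$ have complete expansions.

To find the first-order terms, write
$R_0(z)\varphi_j=\sum_i\psi_i\,((M_0-z)^{-1})_{ij}+r_j(z)$, where $r_j$ is
holomorphic inside~$Z$ with values in $\Dom(H_0)$. Put
\[
 S:=\big(\fs(\psi_i,\psi_j)\big),\qquad
 B:=\frac{i}{2\pi}\oint_Z(M_0-z)^{-1}\big(\fs(\psi_i,r_j(z))\big)\,\D z .
\]
Inserting~\eqref{res} into~\eqref{Gamma} and computing residues, we obtain
\[
 \Gamma_0=I-\eps(B+B^\top)+O(\eps^2),\qquad
 \Gamma_1=M_0+\eps(S-M_0B-B^\top M_0)+O(\eps^2).
\]
Define
\begin{equation}\label{defM}
 \tilde\Gamma_l:=(I+\eps B)^\top\,\Gamma_l\,(I+\eps B),\qquad
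 M:=\tilde\Gamma_0^{-1/2}\,\tilde\Gamma_1\,\tilde\Gamma_0^{-1/2}.
\end{equation}
Then $M$ is similar to $\Gamma_0^{-1}\Gamma_1$, has a complete expansion, and
equals $M_0+\eps S+O(\eps^2)$. This proves~\eqref{M}.

By the Newton--Puiseux theorem, the formal series of $\det(\lambda-M(\eps))$
factorises as $\prod_j(\lambda-\hat\lambda_j)$, where
$\hat\lambda_j\in\C[[\eps^{1/k_j}]]$ and $k_j\le k$. By Borel's lemma, there are
functions $\tilde\lambda_j(\eps)$ with the expansions~$\hat\lambda_j$. The
coefficients of $\det(\lambda-M(\eps))$ and of
$\prod_j(\lambda-\tilde\lambda_j(\eps))$ differ by $O(\eps^N)$ for every~$N$.
The unordered roots of a monic polynomial of degree~$k$ are locally
$1/k$-H\"older functions of its coefficients. So, with the best matching for
each~$\eps$, the eigenvalues equal $\tilde\lambda_j(\eps)+O(\eps^N)$ for
every~$N$.

If $\nu$ is real, then $M(\eps)$ and all~$M_n$ are real symmetric. By the
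min-max principle, the ordered eigenvalues of $M(\eps)$ differ by $O(\eps^N)$
from those of $\sum_{n<N}M_n\eps^n$. For small $\eps>0$, the latter are given by
convergent power series, by Rellich's theorem \cite[Thm.~II.6.1]{Kato}.
\end{proof}

\section{Analytic hypersurfaces}\label{S.an}

In this section $\Sigma$ is real-analytic. We first bound the coefficients~$u_n$
and then the remainder for complex~$\eps$.

\subsection{Growth of the coefficients}
Let $\pi$ be the nearest-point projection onto~$\Sigma$. For small $y\in\R^d$,
the map $\phi_y(q):=\pi(q+y)$ is an analytic diffeomorphism of~$\Sigma$. Let
$A^\sigma_\rho$ be the Banach space of those $w\in H^\sigma(\Sigma)$ for which
$y\mapsto w\circ\phi_y$ extends to a bounded holomorphic map from
$\{y\in\C^d:|y|<\rho\}$ to $H^\sigma(\Sigma)$, with the supremum norm. Put
$\cE_\rho:=A_\rho^{1/2}\oplus A_\rho^{-1/2}$. We denote its norm by
$\|\cdot\|_\rho$ and the operator norms by $\|\cdot\|_{\rho\to\rho'}$.

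\begin{lemma}\label{L.scale}
There are $\rho_0\in(0,1]$ and $t_0,C>0$ with the following properties, for
$0<\delta<\rho\le\rho_0$ and complex $|t|\le t_0$.
\begin{itemize}
\item[\rm(a)] $\cE_\rho$ embeds continuously in $C^\infty(\Sigma)^2$, and
\[
 \|\cA(t)\|_{\rho\to\rho-\delta}\le C/\delta,\qquad
 \|\cN\|_{\rho\to\rho}+\|[\cN,\cA(t)]\|_{\rho\to\rho}\le C .
\]
\item[\rm(b)] $\|\cK\|_{\rho\to\rho}\le C$, and $\|Y_0^-\|_{\rho_0}\le C\|F\|$
for $F\in L^2(\Theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $w(\pi(q+y))$ depends only on $q+y$. Hence
$\nabla_q(w\circ\phi_y)$ is the tangential projection of
$\nabla_y(w\circ\phi_y)$. This identity extends to distributions~$w$ by density
and to complex~$y$ by analytic continuation. Cauchy's estimate in~$y$ then gives
\begin{equation}\label{gain}
 \|w\|_{A^{\sigma+1}_{\rho-\delta}}\le C_\sigma\,\delta^{-1}\|w\|_{A^\sigma_\rho}.
\end{equation}
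Iterating, we get the embedding. Conjugating $\Delta_t$ or~$\beta_t$ by the
pull-back under~$\phi_y$ produces a differential operator of the same order,
whose coefficients are holomorphic in~$y$ in a fixed ball. Thus
$\Delta_t:A_\rho^{1/2}\to A_\rho^{-3/2}$ and
$\beta_t:A_\rho^{\pm1/2}\to A_\rho^{\pm1/2}$ are uniformly bounded. The
estimates follow from \eqref{A} and~\eqref{gain}.

(b) Extend $\phi_y$ to the diffeomorphism
$\Phi_y(q,t):=(\phi_{\chi(t)y}(q),t)$ of~$\R^d$, which is the identity
on~$\Theta$. If $u$ solves~\eqref{weak}, then $u\circ\Phi_y$ solves a problem of
the same form with the data $F$ and $J\circ\phi_y$. Its coefficients extend
holomorphically in~$y$, with values in~$L^\infty$ for the volume integrals and
in $C^1(\Sigma)$ for the surface integral. The problem is uniquely solvable at
$y=0$. By a Neumann series, its solution operator is holomorphic and bounded for
$|y|<\rho_0$, if $\rho_0$ is small.

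Green's formula in~$\Omega$, transformed in the same way, expresses
$Y^-(u)\circ\phi_y\in\cE$ as a bounded linear function of $u\circ\Phi_y$ that is
holomorphic in~$y$. So $Y^-(u)\circ\phi_y$ is the image of $(F,J\circ\phi_y)$
under a bounded holomorphic family of operators, which proves~(b).
\end{proof}

A general series built from~$\cA$ loses $j$ derivatives at order~$\eps^j$. The
transfer matrix loses only $j-1$, and this saving is responsible for the
logarithm.

\begin{lemma}\label{L.T}
There is $c>0$ such that, for $|\eps|\le c\delta$, the series $W(\eps,\tau)$ and
$\cT(\eps)$ define uniformly bounded holomorphic families of operators
$\cE_\rho\to\cE_{\rho-\delta}$. Moreover,
\begin{equation}\label{Tj}
 \|\cT_j\|_{\rho\to\rho-\delta}\le C^j\delta^{1-j},\qquad j\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Divide the loss~$\delta$ equally among the $n$ factors of the $n$th Picard
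iterate for $T(t,t')$. That iterate is then bounded by
$(Cn/\delta)^n|t-t'|^n/n!$. Hence, for some $c_1>0$, the propagator is
holomorphic and
\begin{equation}\label{ovs}
 \|T(t,t')\|_{\rho\to\rho-\delta}\le2\qquad
 \text{if }|t-t'|\le c_1\delta,\quad |t|,|t'|\le t_0 .
\end{equation}
It obeys the group law, and $\partial_{t'}T=-T\cA(t')$.

The integrand of the $m$th term of $\cT(\eps)$ is
\begin{equation}\label{chain}
 T(0,\eps\sigma_m)\,\cN\,T(\eps\sigma_m,\eps\sigma_{m-1})\cdots
 \cN\,T(\eps\sigma_1,0).
\end{equation}
Because the $\sigma_i$ are ordered, the steps of the propagators have total
length at most $4|\eps|$. Give each propagator a loss proportional to the length
of its step. By~\eqref{ovs}, the norm of~\eqref{chain} is at most $C^{m+1}$ when
$|\eps|\le c\delta$ and $c$ is small. The domain of integration has
$|\nu|^{\otimes m}$-measure at most $\|\nu\|^m/m!$, so the series converges. The
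same argument applies to~\eqref{W}.

The derivative of~\eqref{chain} with respect to~$\eps$ is a sum of $m$ products
of the same kind. In the $i$th one, the $i$th factor~$\cN$ is replaced by
$\sigma_i[\cN,\cA(\eps\sigma_i)]$. This factor causes no loss, by
Lemma~\ref{L.scale}(a). Therefore
$\|\cT(\eps)-\cT_0\|_{\rho\to\rho-\delta}\le C|\eps|$ for $|\eps|\le c\delta$,
and Cauchy's estimate gives~\eqref{Tj}.
\end{proof}

\begin{proposition}\label{P.coef}
For $n\ge2$,
\[
 \|Y_n^\pm\|_{\rho_0/2}+\|u_n\|_{H^1(\R^d\setminus\Sigma)}
 \le(Cn/\log n)^n\,\|F\| .
\]
\end{proposition}

\begin{proof}
It suffices to bound $J^{(n)}$ in $\cE_{\rho_0/2}$. By~\eqref{rec},
\[
 J^{(n)}=\sum_{m=1}^n\ \sum_{\substack{j_1+\dots+j_m=n\\ j_i\ge1}}
 \cT_{j_1}\cK\,\cT_{j_2}\cdots\cK\,\cT_{j_m}Y_0^- .
\]
There are $2^{n-1}$ terms. Applying~\eqref{Tj} with $\delta=\rho_0/(2m)$ to each
of the $m$ factors, we get
\[
 \|J^{(n)}\|_{\rho_0/2}\le C^n\max_{1\le m\le n}m^{n-m}\,\|F\|.
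\]
Write $m=xn/\log n$. If $x\le1$, then $m^{n-m}\le(n/\log n)^n$. If $x>1$ and $n$
is large, then $\log m\ge\frac12\log n$, so that
\[
 m^{n-m}\le(n/\log n)^n\big(xe^{-x/2}\big)^n\le(n/\log n)^n .\qedhere
\]
\end{proof}

\subsection{Borel summability}
The disc~$\cD$ is natural here, because the layer form~$Q_\eps^0$ stays coercive
on it.

\begin{lemma}\label{L.stab}
There are $\Lambda,C>0$ such that $Q_\eps:\cV\to\cV'$ is invertible for
$\eps\in\cD$ and $z\in Z$, and
$\|u\|_\eps\le C\sup_{v\ne0}|Q_\eps(u,v)|/\|v\|_\eps$.
\end{lemma}

\begin{proof}
Put $x:=\Re\eps^{-1}$, so that $|\eps|\le1/x$ and $\Re\eps=x|\eps|^2$. Then
\[
 \Re\big(\eps^{-1}f(\eps\tau)\big)=x+O(1),\qquad
 \Re\big(\eps f(\eps\tau)g^{-1}_{\eps\tau}\big)=|\eps|^2\big(xg_0^{-1}+O(1)\big).
\]
The terms of order zero in~$Q_\eps^0$ are bounded by
$C\|u^-\|^2_{L^2(\Sigma)}+C\|\partial_\tau u^0\|^2$. For large~$x$, the trace
inequality thus gives
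\begin{equation}\label{gard}
 \Re Q_\eps(u,\bar u)\ge c\|u\|_\eps^2
 +\frac x2\big(\|\partial_\tau u^0\|^2+|\eps|^2\|\nabla_qu^0\|^2\big)
 -C\sum_\pm\|u^\pm\|_{L^2}^2 .
\end{equation}

Suppose that the estimate fails for every $\Lambda$ and~$C$. Then there are
$\eps_j$, $z_j\to z\in Z$ and $u_j\in\cV$ such that $\Re\eps_j^{-1}\to\infty$,
$\|u_j\|_{\eps_j}=1$ and $|Q_{\eps_j}(u_j,v)|\le o(1)\|v\|_{\eps_j}$.
By~\eqref{gard}, $\partial_\tau u_j^0$ and $\eps_j\nabla_qu_j^0$ tend to zero
in~$L^2$. Along a subsequence, the $u_j^\pm$ therefore converge weakly to the two
restrictions of some $u\in H^1(\R^d)$. Moreover, $u_j^0(\tau)\to u|_\Sigma$ in
$L^2(\Sigma)$, uniformly in~$\tau$. Test with $v\in C_0^\infty(\R^d)$, taking
$v^0:=v|_\Sigma$ independent of~$\tau$. In the limit we get $(h_0-z)(u,v)=0$,
and so $u=0$.

By Rellich's compactness theorem, $u_j^\pm\to0$ in $L^2$ on bounded sets. Let
$\tilde\chi$ be smooth, zero on a large ball and one near infinity. Then
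$(-\Delta-z_j)(\tilde\chi u_j^+)\to0$ in $H^{-1}(\R^d)$. Since
$z\notin[0,\infty)$, it follows that $\tilde\chi u_j^+\to0$ in~$L^2$. Now
\eqref{gard} gives $\|u_j\|_{\eps_j}\to0$, a contradiction.

The estimate shows that $Q_\eps$ is injective with closed range. Being
symmetric, it is also surjective.
\end{proof}

We also need to know that estimates of the type~\eqref{gev} survive holomorphic
operations.

\begin{lemma}\label{L.comp}
Let $\Phi$ be holomorphic near $x_0\in\C^m$. If a formal series
$\sum x_n\eps^n$ satisfies $|x_n|\le(Cn/\log n)^n$ for $n\ge2$, then so does its
composition with~$\Phi$, with another constant. If a function $x(\eps)$
satisfies~\eqref{gev} with these coefficients, then so does $\Phi(x(\eps))$, with
other constants $C$ and~$\Lambda$.
\end{lemma}

\begin{proof}
Let $p_N:=\sum_{n<N}x_n\eps^n$ and $r_N:=c\log N/N$, with $c$ small. On the disc
$|\eps|\le r_N$, the polynomial $p_N$ stays in a fixed small ball around~$x_0$.
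Cauchy's estimate bounds the $n$th Taylor coefficient of $\Phi\circ p_N$ by
$Cr_N^{-n}$. Taking $N=n+1$, we get the first claim.

For $|\eps|\le r_N/2$, the function $\Phi\circ p_N$ differs from its Taylor
polynomial of degree $N-1$ by at most $C(|\eps|/r_N)^N$. It differs from
$\Phi(x(\eps))$ by at most $C|x(\eps)-p_N(\eps)|$. For $|\eps|>r_N/2$, both
$\Phi(x(\eps))$ and the Taylor polynomial are bounded by $CN(2|\eps|/r_N)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.an}]
Let $F\in L^2(\Theta)$, $N\ge2$ and $\eps\in\cD$. Put
$Y^{[N],\pm}:=\sum_{n<N}\eps^nY_n^\pm$ and $U^\pm(t):=T(t,0)Y^{[N],\pm}$.
By~\eqref{ovs}, $U^\pm$ is holomorphic for $|t|<2b$, with values in
$\cE_{\rho_0/4}$, where $b\in(0,a)$ does not depend on~$N$.

For $0<\pm t<b$ we have $U_1^\pm(t)=u^{[N]}(t)$. Indeed, the difference solves
the Helmholtz equation and has zero Cauchy data on~$\Sigma$. Its extension by
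zero across~$\Sigma$ is again a solution, hence real-analytic, hence zero.

Perform the unfolding with a cut-off~$\chi$ supported in $(-b,b)$, and take
$\Lambda$ large. Define $\tilde u^\pm(t):=U_1^\pm(t\pm\eps\chi(t))$ for
$0<\pm t<b$, and $\tilde u^\pm:=u^{[N]}$ elsewhere in~$\Omega^\pm$. The chain
rule and an integration by parts give~\eqref{green} with
$C^\pm:=U^\pm(\pm\eps)$. Put $w(\tau):=W(\eps,\tau)Y^{[N],-}$. Then $E=0$ in
Lemma~\ref{L.glue}, by~\eqref{volt}. Since $Y_n^+=\sum_{j\le n}\cT_jY^-_{n-j}$,
\[
 w(1)-C^+=T(\eps,0)\sum_{n<N}\eps^n
 \Big(\cT(\eps)-\sum_{j<N-n}\eps^j\cT_j\Big)Y_n^- .
\]
By Lemma~\ref{L.T}, the bracket has norm at most $(C|\eps|)^{N-n}$ from
$\cE_{\rho_0/2}$ to $\cE_{\rho_0/4}$. By Proposition~\ref{P.coef} and
Lemma~\ref{L.scale}(a), we may therefore take $\eta=(CN|\eps|/\log N)^N\|F\|$.

Lemmas~\ref{L.glue} and~\ref{L.stab} now give
$\|Q_\eps^{-1}F-u^{[N]}\|_{L^2(\Theta)}\le C\eta/|\eps|$. Use this with $N+1$ in
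place of~$N$, and estimate $\eps^Nu_N$ by Proposition~\ref{P.coef}. We find that
$1_\Theta Q_\eps^{-1}1_\Theta$ satisfies~\eqref{gev}, uniformly in $z\in Z$. This
operator is holomorphic in $\eps\in\cD$ and equals $1_\Theta R_\eps(z)1_\Theta$
for real~$\eps$. Hence the matrices~\eqref{Gamma} extend holomorphically to~$\cD$
and satisfy~\eqref{gev}. By \eqref{defM} and Lemma~\ref{L.comp}, so does~$M$.

Nevanlinna's theorem~\cite{Sok} states that a function holomorphic in~$\cD$,
whose remainders are bounded there by $C^{N+1}N!\,|\eps|^N$ for all~$N$, is the
Borel sum of its series. This gives the last assertion.
\end{proof}

\section{Divergence of the series}\label{S.div}

In this section we adopt the hypotheses of Theorem~\ref{T.div}. The idea is that
the coefficients depend holomorphically on the shape, so that slow growth near
one hypersurface would spread to all of them.

\begin{lemma}\label{L.hol}
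The set $\cO$ is connected. Every $X_0\in\cO$ is the centre of a ball
in~$\cB_\C$ to which all $\lambda_n$ extend holomorphically, with
$|\lambda_n|\le(Cn/\log n)^n$ for $n\ge2$.
\end{lemma}

\begin{proof}
Polynomial maps are dense in $C^1(\Sph;\R^d)$, and the embeddings form an open
subset of this space. So every $X\in\cO$ is joined to the identity by a
polygonal path of embeddings in~$\cB$. Dilating $\Sigma$ by a factor $t\ge1$ has
the same effect on the sign of the form as replacing $\alpha$ by~$t\alpha$.
Hence $tX\in\cO$ for $t\ge1$. A test function equal to one on a large ball shows
that a sufficiently large dilate of the whole path lies in~$\cO$. This proves
connectedness.

Let $\Sigma=X_0(\Sph)$, and let $n_X(\omega)$ be the outer unit normal of
$X(\Sph)$ at $X(\omega)$. As a normalised cofactor vector, it extends
holomorphically to $X\in\cB_\C$ near~$X_0$. Take $\chi_1\in C_0^\infty((-a,a))$
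equal to~$1$ on $(-a/2,a/2)$. For real~$X$ near~$X_0$, the map
\[
 X_0+t\,n_{X_0}\ \longmapsto\
 X_0+t\,n_{X_0}+\chi_1(t)\big(X-X_0+t(n_X-n_{X_0})\big)
\]
extends by the identity on~$\Theta$ to a diffeomorphism of~$\R^d$. Use it to
transfer the problem for $X(\Sph)$ to~$\Sigma$. The pulled-back metric is
holomorphic in~$X$, with values in~$L^\infty$. For $|t|<a/2$ it has the form
$\D t^2+g_{X,t}$, where $g_{X,t}$ is polynomial in~$t$ and analytic in~$q$,
uniformly in~$X$.

In the proof of Lemma~\ref{L.scale}, choose $\chi$ supported in $(-a/2,a/2)$.
All coefficients occurring there are then jointly holomorphic in $(y,X)$, and
the Neumann series converges for $(y,X)$ near $(0,X_0)$. Thus $\cA(t)$, $\cK$,
$Y_0^-$ and the solution operator of~\eqref{tp} are holomorphic in~$X$, and
Lemmas~\ref{L.scale} and~\ref{L.T} and Proposition~\ref{P.coef} hold uniformly
in~$X$. Keep the circle~$Z$ and the function~$\varphi_1$ of Section~\ref{S.ev}
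fixed. The coefficients of $\Gamma_0$ and~$\Gamma_1$ are holomorphic in~$X$ and
obey the required bound. For real~$X$, the formal quotient $\Gamma_1/\Gamma_0$ is
$\sum\lambda_n(X)\eps^n$, and Lemma~\ref{L.comp} completes the proof.
\end{proof}

Let $X_R(\omega):=R\omega$ belong to~$\cO$. For $V\in\cB$, let $\fq_n(V)$ be the
coefficient of~$s^2$ in $\lambda_n(X_R+sV)$. This is a bounded quadratic form
on~$\cB$. The following lower bound is proved in the Appendix.

\begin{proposition}\label{P.sph}
The sequence $\|\fq_n\|^{1/n}$ is not $o(n/\log n)$.
\end{proposition}

We shall use the two-constants theorem \cite[Sec.~4.3]{Ran} in the following
form. If $E\subset[-1,1]$ is compact and has positive Lebesgue measure, then
there is $\theta\in(0,1)$ such that every bounded holomorphic function~$\Phi$ on
$\{|s|<2\}$ satisfies
\begin{equation}\label{two}
 \sup_{|s|\le1}|\Phi|\le\Big(\sup_E|\Phi|\Big)^\theta
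 \Big(\sup_{|s|<2}|\Phi|\Big)^{1-\theta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.div}]
(i) Call a point of~$\cO$ \emph{tame} if it has a neighbourhood $U\subset\cO$
with $\sup_U|\lambda_n|^{1/n}=o(n/\log n)$. The tame points form an open set.

This set is also closed in~$\cO$. Let $X_0$ lie in its closure, let $r$ be the
radius of the ball given by Lemma~\ref{L.hol}, and let $X_1$ be tame with
$\|X_1-X_0\|<r/8$. For real~$X$ with $\|X-X_0\|<r/8$, apply~\eqref{two} to
$\Phi(s):=\lambda_n(X_1+s(X-X_1))$. Take for~$E$ a short interval around~$0$,
independent of $X$ and~$n$. The resulting bound at $s=1$ shows that $X_0$ is
tame.

If $X_R$ were tame, then \eqref{two} and Cauchy's estimate along the lines
$X_R+sV$ would give $\|\fq_n\|^{1/n}=o(n/\log n)$. This contradicts
Proposition~\ref{P.sph}. As $\cO$ is connected, it contains no tame point. For
each integer $j\ge1$, the relatively closed set
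\[
 \big\{X\in\cO:\ |\lambda_n(X)|\le(j\,b_n\,n/\log n)^n\ \text{ for all }n\ge2\big\}
\]
therefore has empty interior. The union of these sets is the set in the
statement. The claim on divergence is the case $b_n=\log n/n$.

(ii) Suppose that $|\fq_n(V)|^{1/n}=o(n/\log n)$ for every $V\in\cB$. By
polarisation and the Banach--Steinhaus theorem, the forms
$(\eta n/\log n)^{-n}\fq_n$ would be uniformly bounded for every $\eta>0$. This
contradicts Proposition~\ref{P.sph}. So there is $V\in\cB$, which we may take
small, such that $|\fq_n(V)|^{1/n}$ is not $o(n/\log n)$.

Consider the set of $s\in[-1,1]$ with $|\lambda_n(X_R+sV)|^{1/n}=o(n/\log n)$.
If it had positive measure, Egorov's theorem would make this estimate uniform on
a compact set~$E$ of positive measure. Then \eqref{two} and Cauchy's estimate
would contradict the choice of~$V$. Hence the upper limit in the statement is
positive at $X_R+sV$ for almost every~$s$. It is finite by Lemma~\ref{L.hol}.
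\end{proof}

\appendix
\section{Appendix: Colliding spheres}

Here we prove Proposition~\ref{P.sph}. We compute the second variation of the
eigenvalue along a spherical harmonic of high degree~$\ell$, and show that it has
a pole at distance $O(\ell^{-1}\log\ell)$ from $\eps=0$. All constants are
independent of~$\ell$, unless we say otherwise.

\subsection{The second variation}
For $\Sigma=R\,\Sph$, the layers are the spheres of radii $r_j:=R+\eps\tau_j$.
The eigenvalue $\lambda=\lambda(\eps)=-\kappa^2$ that arises from the ground
state has a radial eigenfunction~$\psi$. Matching the regular and the decaying
radial solutions across $r_1,\dots,r_p$ gives an equation that is holomorphic in
$(\eps,\kappa)$ and has a simple root at $\eps=0$. So $\kappa$ is holomorphic in
a disc $|\eps|<\eps_1$. On each of the $p+1$ intervals, $\psi$ is a combination
of Bessel functions whose coefficients are holomorphic in this disc. Decreasing
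$\eps_1$, we may normalise $\langle\psi,\psi\rangle=1$. As $\eps\to0$, all the
values $\psi(r_j)$ tend to one number $\psi_*\ne0$.

For $\ell\ge2$, let $Y_\ell$ be the multiple of $\Re(\omega_1+i\omega_2)^\ell$
with $\int_{\Sph}Y_\ell^2=1$, and put
$V_\ell:=Y_\ell\,\omega+\nabla_{\Sph}Y_\ell$. This is the restriction of a
polynomial map, and $\|V_\ell\|_\cB\le C^\ell$. The hypersurface $X_R+sV_\ell$
has the support function $R+sY_\ell$, so its normal at the parameter~$\omega$ is
still~$\omega$. Take $\chi_1\in C_0^\infty((0,\infty))$ equal to~$1$ near~$R$.
For small real~$s$, the diffeomorphism
\[
 \Psi_s(r\omega):=r\omega+s\,\chi_1(r)\,V_\ell(\omega)
\]
maps the round layers onto the deformed ones. Let $\lambda(\eps,s)$ be the
deformed eigenvalue, and let $\lambda_\ell^{(2)}(\eps)$ be its coefficient
of~$s^2$.

We claim that, for each fixed~$\ell$,
\begin{equation}\label{inter}
 \lambda_\ell^{(2)}(\eps)\sim\sum_{n\ge0}\fq_n(V_\ell)\,\eps^n
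 \qquad\text{as }\eps\to0^+ .
\end{equation}
The forms pulled back by~$\Psi_s$ are holomorphic in~$s$, and they change by
$O(|s|)$ as maps $H^1\to H^{-1}$, uniformly in~$\eps$. By~\eqref{unif},
$\lambda(\eps,s)$ is thus holomorphic and bounded in a disc of~$s$ that depends
on~$\ell$ but not on~$\eps$. The difference
$\lambda(\eps,s)-\sum_{n<N}\lambda_n(X_R+sV_\ell)\eps^n$ is $O(1)$ for
complex~$s$. It is $O(\eps^N)$ for real~$s$, by Remark~\ref{R.unif}.
By~\eqref{two}, its coefficient of~$s^2$ is $O(\eps^{\theta N})$. As $N$ is
arbitrary, \eqref{inter} follows.

Now fix a small $\eps>0$. Let $\fa_s=\fa+s\fa'+s^2\fa''+\dots$ be the pull-back
by~$\Psi_s$ of the deformed form $h_\eps-\lambda\langle\cdot,\cdot\rangle$, with
$\lambda=\lambda(\eps)$. Near $r=R$, the variable~$r$ is the arc length along the
normals for every~$s$. So $\psi$ satisfies the interface conditions for
every~$s$, and $\fa_s(\psi,v)$ is the volume integral of
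$v\,(-\Delta_s-\lambda)\psi$ away from the layers, where $\Delta_s$ now denotes
the pulled-back Laplacian. Differentiate the identity
$\Delta_s(u\circ\Psi_s)=(\Delta u)\circ\Psi_s$ at $s=0$, taking for~$u$ each
piece of~$\psi$. This gives
\[
 \fa'(\psi,v)=\langle SY_\ell,v\rangle,\qquad
 S:=L_\ell\,g\ \text{ for }r\ne r_j,\qquad g:=\chi_1\psi',
\]
where
$L_\ell:=\partial_r^2+(d-1)r^{-1}\partial_r-\ell(\ell+d-2)r^{-2}+\lambda$. In
particular $\fa'(\psi,\psi)=0$, so the first variation of the eigenvalue
vanishes. With $(u,v):=\int_0^\infty uv\,r^{d-1}\D r$, second-order perturbation
theory yields
\[
 \lambda_\ell^{(2)}=\fa''(\psi,\psi)+(S,v_1),\qquad
 \Big({-L_\ell}+\sum_j\alpha_j\delta_{r_j}\Big)v_1=-S .
\]

The Green function of $-L_\ell$ with respect to $r^{d-1}\D r$ is symmetric, and
\[
 G(r,r')=(rr')^{1-d/2}I_\mu(\kappa r)K_\mu(\kappa r')\quad\text{for }r\le r',
 \qquad \mu:=\ell+d/2-1 ,
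\]
where $I_\mu$ and $K_\mu$ are the modified Bessel functions. Put
\[
 a_j:=\alpha_jr_j^{d-1},\qquad v_0:=-GS,\qquad x_j:=v_0(r_j),\qquad
 \mathsf A:=\big(a_i^{-1}\delta_{ij}+G(r_i,r_j)\big).
\]
Then $v_1=v_0-\sum_ja_jv_1(r_j)G(\cdot,r_j)$. Solving for the values
$v_1(r_j)$, we obtain
\begin{equation}\label{second}
 \lambda_\ell^{(2)}=\fa''(\psi,\psi)+(S,v_0)+x^\top\mathsf A^{-1}x .
\end{equation}
The matrix $\mathsf A$ is invertible for small $\eps>0$, since $\lambda$ is
simple and so has no eigenfunction of degree~$\ell$.

The function~$v_0$ is the $C^1$ solution of $L_\ell v_0=S$ that is regular at
zero and decays at infinity. Cancelling the jumps of~$g$, we find
\begin{equation}\label{v0}
 v_0=g+\sum_jr_j^{d-1}\Big([g']_j\,G(\cdot,r_j)-[g]_j\,\partial_{r'}G(\cdot,r_j)\Big),
\end{equation}
where the jumps at~$r_j$ are $[g]_j=\alpha_j\psi(r_j)$ and
$[g']_j=-(d-1)\alpha_j\psi(r_j)/r_j$.

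\subsection{A pole close to the origin}
As $\mu\to\infty$, we have $I_\mu(y)\sim(y/2)^\mu/\Gamma(\mu+1)$ and
$K_\mu(y)\sim\frac12\Gamma(\mu)(y/2)^{-\mu}$, locally uniformly in $\Re y>0$
(\emph{cf.}~\cite[\S10.41]{DLMF}). Hence the branch $r\le r'$ of the Green
function, continued to complex arguments near the positive axis, satisfies
\begin{equation}\label{bessel}
 G\sim\frac{(rr')^{1-d/2}}{2\mu}\Big(\frac r{r'}\Big)^{\mu},\qquad
 \partial_rG\sim\frac\mu r\,G,\qquad \partial_{r'}G\sim-\frac\mu{r'}\,G .
\end{equation}

We continue~\eqref{second} to complex~$\eps$, always using this branch for
$G(r_i,r_j)$ with $i\le j$. By~\eqref{v0}, the terms $\fa''(\psi,\psi)$ and
$(S,v_0)$ consist of values at the points~$r_j$ and of integrals over bounded
intervals with end points among the~$r_j$ or fixed. The integrands are
holomorphic in~$r$ near~$R$, where $\chi_1=1$. After decreasing~$\eps_1$
independently of~$\ell$, these terms and the entries of $x$ and~$\mathsf A$ are
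therefore holomorphic for $|\eps|<\eps_1$. By~\eqref{bessel}, they are bounded
there by~$C^\ell$. Thus
\begin{equation}\label{quot}
 D_\ell\,\lambda_\ell^{(2)}=U_\ell,\qquad D_\ell:=\det\mathsf A,\qquad
 |D_\ell|+|U_\ell|\le C^\ell\ \text{ for }|\eps|<\eps_1,
\end{equation}
where $U_\ell$ is holomorphic and equals
$x^\top(\operatorname{adj}\mathsf A)\,x$ at the zeros of~$D_\ell$.

\begin{lemma}\label{L.pole}
For every large~$\ell$ there is $\eps_\ell\in\C$ such that
$|\eps_\ell|\le C_1\ell^{-1}\log\ell$, $D_\ell(\eps_\ell)=0$ and
$|U_\ell(\eps_\ell)|\ge1$.
\end{lemma}

\begin{proof}
Put
\[
 \eps=-\frac{R\,(\log\mu+\zeta)}{(\tau_p-\tau_1)\,\mu},\qquad
 \gamma:=\tfrac12R^{2-d}e^\zeta,\qquad \hat a_j:=\alpha_jR^{d-1}.
\]
The following limits, as $\ell\to\infty$, are locally uniform in $\zeta\in\C$.
For $i\le j$ we have
\[
 (r_i/r_j)^\mu\sim(\mu e^\zeta)^{(\tau_j-\tau_i)/(\tau_p-\tau_1)} .
\]
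By~\eqref{bessel}, $G(r_1,r_p)=G(r_p,r_1)\to\gamma$, while all other
$G(r_i,r_j)$ tend to zero. By~\eqref{v0},
\[
 x/\mu\to R^{-1}\psi_*\,\gamma\,(\hat a_p,0,\dots,0,-\hat a_1)^\top .
\]
With $P:=\prod_{1<j<p}\hat a_j^{-1}\ne0$, it follows that
\begin{align*}
 D_\ell&\to P\big((\hat a_1\hat a_p)^{-1}-\gamma^2\big),\\
 \mu^{-2}x^\top(\operatorname{adj}\mathsf A)\,x&\to
 P\,R^{-2}\psi_*^2\gamma^2\big(\hat a_1+\hat a_p+2\gamma\,\hat a_1\hat a_p\big).
\end{align*}
The first limit vanishes at two opposite non-zero values of~$\gamma$. The second
is non-zero at one of them at least. Choose $\zeta_*$ corresponding to that
value. By Hurwitz's theorem, $D_\ell$ has zeros at points $\zeta_\ell\to\zeta_*$,
and there $|U_\ell|\ge c\mu^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.sph}]
Suppose that $\|\fq_n\|^{1/n}=o(n/\log n)$, and fix a small $\eta>0$. Then
\[
 |\fq_n(V_\ell)|\le C_\eta C^\ell(\eta n/\log n)^n,\qquad n\ge2,
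\]
and $|\fq_n(V_\ell)|\le C^\ell$ for $n=0,1$. Here and below, $C$ does not depend
on~$\eta$. The polynomial $p_\ell(\eps):=\sum_{n<\ell}\fq_n(V_\ell)\eps^n$ is
therefore bounded by $C_\eta C^\ell$ on the disc
$|\eps|\le\rho_\ell:=\log\ell/(4\eta\ell)$.

For large~$\ell$ we have $\rho_\ell<\eps_1$. By \eqref{inter} and~\eqref{quot},
the function $U_\ell-D_\ell\,p_\ell$ is holomorphic and bounded by
$C_\eta C^\ell$ on this disc, and it vanishes to order~$\ell$ at the origin. If
$4\eta C_1<1$, the disc contains~$\eps_\ell$. Schwarz's lemma and
Lemma~\ref{L.pole} then give
\[
 1\le|U_\ell(\eps_\ell)|\le C_\eta C^\ell\big(|\eps_\ell|/\rho_\ell\big)^\ell
 \le C_\eta\,(4\,C\,C_1\eta)^\ell .
\]
If $\eta$ is small enough, the right hand side tends to zero as $\ell\to\infty$,
which is a contradiction.
\end{proof}

\end{document}
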